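\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbf s}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\zero}{\mathbf 0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Estermann--Dahlquist Criterion\\
for Multivariable Euler Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.}
Bhowmik, Essouabri and Lichtin proved that the Euler product
$\prod_p h(p^{-s_1},\dots,p^{-s_n})$ of an integral power series $h$ is
meromorphic on $\C^n$ if $h$ is cyclotomic, and has a natural boundary
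otherwise. We give a short proof by a positivity argument on one real ray.
It involves no zero of the Riemann zeta function and no division into cases,
and it applies to every such $h$ that converges in the unit polydisc. Their
theorem on meromorphic continuation is also proved in full.

\medskip
\noindent\textbf{Mathematics Subject Classifications:} 11M41, 32D15.\par
\noindent\textbf{Key words:} Euler product, zeta functions in several
variables, meromorphic continuation, natural boundary, positivity.\par}

\bigskip
\noindent\textbf{Introduction:}

\medskip
An Euler product can often be continued past its region of convergence by
dividing out copies of the Riemann zeta function. One then wants to know
whether the limit of this procedure is a true obstruction. For
$Z(s)=\prod_p h(p^{-s})$, with $h\in\Z[X]$ and $h(0)=1$, the answer is due to
Estermann \cite{Est}. The function $Z$ is meromorphic for $\Re(s)>0$, and it
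crosses the imaginary axis only when $h$ is a finite product of integral
powers of binomials $1-X^m$. Dahlquist \cite{Dah} established the same
dichotomy for a wide class of analytic functions $h$.

The passage to several variables was made by Bhowmik, Essouabri and Lichtin
\cite{BEL}, who considered
\[
Z(h;\s)=\prod_p h(p^{-s_1},\dots,p^{-s_n},p).
\]
Their Theorem 1 continues this product to a tube domain $V(h;0)$. Their
Theorem 2 is the analogue of the Estermann--Dahlquist criterion. It assumes
that $h$ is independent of its last variable and has coefficients of
polynomial growth, and it asserts that $Z(h;\s)$ extends to none of the larger
tubes $V(h;\delta)$, $\delta<0$, unless $h$ is cyclotomic. The aim of this
note is a simpler proof of that criterion. We prove both theorems, under the
same numbers, and the growth hypothesis turns out to be unnecessary.

The proof in \cite{BEL} extracts factors $\zeta(\la\m,\s\ra)^{\gamma(\m)}$,
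restricts to a generic line through the origin, and then separates three
cases. If infinitely many $\gamma(\m)$ are negative, the pole of $\zeta$
produces zeros that accumulate at the origin. If only finitely many are
negative but infinitely many are positive, the pole of $\zeta$ might be
cancelled by zeros of individual Euler factors. A zero of $\zeta$ on the
critical line is then used instead, with its own non-cancellation argument.
If only finitely many $\gamma(\m)$ are nonzero, a further series of estimates
shows that the remaining Euler product is trivial.

We keep the generic line and the observation behind the first case. The new
point is that this observation can be used twice. If $Z(h;\s)$ is meromorphic
at the origin, it shows that $\gamma(\m)\ge0$ for all but finitely many $\m$.
But then the remaining Euler factors have nonnegative coefficients, so they
cannot vanish at real points. The feared cancellation does not occur, and the
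same observation now gives $\gamma(\m)=0$ for all but finitely many $\m$.
This replaces the second case. The third does not arise, because we define
the $\gamma(\m)$ by an identity of power series. Besides its Euler product,
the argument needs only that $\zeta$ is meromorphic for $\Re(s)>0$, with a
single simple pole at $1$ and no positive real zero.

The power series identity (Lemma \ref{lem}) is classical. It goes back to
\cite{Est} and \cite{Dah}, and Delabarre \cite{Del} used it for polynomials
in several variables. Alberts \cite{Alb} gives an exposition of the method,
including the effect of individual Euler factors on the orders of poles. We
need only finite truncations of the identity, and so no formula or estimate
for the exponents.

As in \cite{BEL}, a natural boundary means here that there is no continuation
to $V(h;\delta)$ for any $\delta<0$. Whether continuation fails at each
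individual boundary point is a finer question, which we do not address. For
this see \cite{Del}, which treats polynomials under a non-degeneracy
condition, and the memoir \cite{CV} on rational functions.

\bigskip
\noindent\textbf{Notations:} We follow \cite{BEL}, and record here the few
standard facts that will be used.
\begin{enumerate}
\item $\N_0=\{0,1,2,\dots\}$, $p$ is a prime, and $[x]$ is the integer part
of $x$. For $\alpha\in\N_0^n$ we put $|\alpha|=\sum_i\alpha_i$ and
$X^\alpha=\prod_iX_i^{\alpha_i}$. For $\s\in\C^n$ we put
$\sigma=(\sigma_1,\dots,\sigma_n)=\Re(\s)$,
$\la\alpha,\s\ra=\sum_i\alpha_is_i$ and
$p^{-\s}=(p^{-s_1},\dots,p^{-s_n})$.

\item $P(1)$ is the open unit polydisc. If
$g=\sum_{|\alpha|>M}c_\alpha X^\alpha$ is holomorphic in $P(1)$, if
$\delta>0$, and if $|X_i|\le p^{-\delta}$ for all $i$, then
\begin{equation}\label{tail}
|g(X)|\le p^{-\delta(M+1)}\sum_{|\alpha|>M}|c_\alpha|\,
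2^{-\delta(|\alpha|-M-1)}=O\big(p^{-\delta(M+1)}\big),
\end{equation}
with a constant independent of $p$ and $X$.

\item If functions $g_p$ are holomorphic on an open set and
$g_p=1+O(p^{-c})$ uniformly there, with $c>1$, then $\prod_pg_p$ converges
absolutely to a bounded holomorphic function. It vanishes only where one of
its factors does.

\item The function $\zeta$ is meromorphic on $\C$, and its only pole is a
simple one at $1$ \cite[Ch.~II]{Tit}. It has no positive real zero, since for
$x>0$, $x\ne1$,
\[
(1-2^{1-x})\zeta(x)=(1-2^{-x})+(3^{-x}-4^{-x})+\cdots>0.
\]

\item For $g=\sum c_\alpha X^\alpha$, let
$S^*(g)=\{\alpha\ne\zero:c_\alpha\ne0\}$. Let $\Ext(g)\subset S^*(g)$ be the
finite set of vertices of the Newton polyhedron, the convex hull of
$S^*(g)+[0,\infty)^n$. A linear form with positive coefficients attains its
minimum over this polyhedron at a vertex.
\end{enumerate}

\section{Analytic properties of the products $Z(h;\s)$}

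The continuation is constructed in \S1.1 and the criterion is proved in
\S1.2. Each theorem is deduced directly from Lemma \ref{lem}, so a reader
interested only in the criterion may pass from that lemma to \S1.2.

\subsection{Meromorphic continuation}

We begin by removing the terms of a power series one degree at a time.

\begin{lemma}\label{lem}
Let $f$ be holomorphic in $P(1)\subset\C^n$, with integer coefficients and
$f(\zero)=1$. There are integers $\gamma(\m)$,
$\m\in\N_0^n\setminus\{\zero\}$, such that the following hold for every
$M\in\N_0$.

(i) The function
\[
f^{[M]}(X):=f(X)\prod_{1\le|\m|\le M}(1-X^\m)^{\gamma(\m)}
\]
is holomorphic in $P(1)$ and has the form $1+(\text{terms of degree}>M)$.

(ii) The product $E_M(\s):=\prod_pf^{[M]}(p^{-\s})$ is absolutely convergent
and holomorphic for $\min_i\sigma_i>1/(M+1)$. The identity
\begin{equation}\label{fact}
\prod_pf(p^{-\s})=E_M(\s)\prod_{1\le|\m|\le M}
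\zeta(\la\m,\s\ra)^{\gamma(\m)}
\end{equation}
holds for $\min_i\sigma_i>1$, and so continues its left side meromorphically
to $\min_i\sigma_i>1/(M+1)$.
\end{lemma}

\noindent\textbf{Proof:} Start from $f^{[0]}=f$. Given $f^{[M-1]}$, let
$\gamma(\m)$, for $|\m|=M$, be its coefficient of $X^\m$. Since
\[
\prod_{|\m|=M}(1-X^\m)^{\gamma(\m)}
=1-\sum_{|\m|=M}\gamma(\m)X^\m+(\text{terms of degree}>M),
\]
multiplication by this product removes the terms of degree $M$. It keeps the
coefficients integral, and it preserves holomorphy because $1-X^\m\ne0$ in
$P(1)$. This proves (i).

If $\delta>1/(M+1)$, then \eqref{tail} gives
$f^{[M]}(p^{-\s})=1+O(p^{-\delta(M+1)})$ uniformly for
$\min_i\sigma_i>\delta$, so $E_M$ converges as stated. Equation \eqref{fact}
follows from the definition of $f^{[M]}$ and the Euler product of $\zeta$.
\hfill$\square$

\medskip
We now let the Euler factor depend explicitly on $p$. Let
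$h_k=\sum_{\alpha\ne\zero}a_{\alpha,k}X^\alpha$, $0\le k\le d$, be
holomorphic in $P(1)\subset\C^n$, with all $a_{\alpha,k}\in\Z$. Put
\[
h=1+\sum_{k=0}^dh_k(X_1,\dots,X_n)X_{n+1}^k,\qquad
Z(h;\s)=\prod_ph(p^{-\s},p).
\]
For $\delta\in\R$, let $V(h;\delta)$ be the open convex set of those
$\s\in\C^n$ for which
\[
\sigma_i>\delta\quad(1\le i\le n),\qquad
\la\alpha,\sigma\ra>k+\delta\quad(0\le k\le d,\ \alpha\in\Ext(h_k)).
\]
Write $l_j(\s)=\la\alpha,\s\ra-k$ for $j=(\alpha,k)$. For $\delta>0$, put
$N=[2(d+2)/\delta]+1$ and
\begin{align*}
\mathcal Y_N&=\{(\alpha,k):0\le k\le d,\ \alpha\in S^*(h_k),\
|\alpha|\le N\},\\
\mathcal N(\delta)&=\{\n=(n_j)\in\N_0^{\mathcal Y_N}:1\le|\n|\le1/\delta\}.
\end{align*}

\begin{theorem}\label{cont}
The product $Z(h;\s)$ is absolutely convergent in $V(h;1)$ and has a
meromorphic continuation to $V(h;0)$. For each $\delta>0$ the continuation is
given on $V(h;\delta)$ by
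\begin{equation}\label{gen}
Z(h;\s)=G_\delta(\s)\prod_{\n\in\mathcal N(\delta)}
\zeta\Big(\sum_{j\in\mathcal Y_N}n_jl_j(\s)\Big)^{\gamma(\n)},
\end{equation}
where the $\gamma(\n)$ are integers and $G_\delta$ is an absolutely
convergent Euler product, bounded and holomorphic on $V(h;\delta)$.
\end{theorem}

\noindent\textbf{Proof:} Fix $\delta>0$ and put $M=[1/\delta]$. All estimates
below are uniform in $p$ and $\s\in V(h;\delta)$. By item 5 of the Notations,
$\Re\,l_j(\s)>\delta$ for every $j\in\mathcal Y_N$. So the numbers
$y_j=p^{-l_j(\s)}$ satisfy $|y_j|\le p^{-\delta}\le2^{-\delta}$. Consider the
linear polynomial $f(Y)=1+\sum_{j\in\mathcal Y_N}a_jY_j$. Applying
\eqref{tail} to the terms of degree $>N$ in each $h_k$, we get
\[
h(p^{-\s},p)=f(y)+O\big(p^{d-\delta(N+1)}\big)=f(y)+O(p^{-2}).
\]
Let $\gamma(\n)$ be the integers that Lemma \ref{lem} attaches to $f$. The
finitely many factors $(1-y^\n)^{\gamma(\n)}$, $\n\in\mathcal N(\delta)$, are
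bounded. Hence, by \eqref{tail} again,
\begin{align*}
h(p^{-\s},p)\prod_{\n\in\mathcal N(\delta)}(1-y^\n)^{\gamma(\n)}
&=f^{[M]}(y)+O(p^{-2})\\
&=1+O\big(p^{-\delta(M+1)}+p^{-2}\big).
\end{align*}
Let $G_\delta$ be the product of the left side over all $p$. It has the
stated properties because $\delta(M+1)>1$.

For $\delta>1$ the set $\mathcal N(\delta)$ is empty and $G_\delta$ is
$Z(h;\s)$ itself. This gives absolute convergence in
$V(h;1)=\bigcup_{\delta>1}V(h;\delta)$. For $0<\delta\le1$, the Euler product
of $\zeta$ gives \eqref{gen} on $V(h;1)$, and the right side is meromorphic
on $V(h;\delta)$. These domains are convex and nested, with union $V(h;0)$,
so the continuations fit together. \hfill$\square$

\medskip
When $h$ is a polynomial, the conditions $\sigma_i>\delta$ can be dropped.
Set\footnote{The definition printed in \cite{BEL} has $\Ext(h_k)$ in place of
$S^*(h_k)$, but the proof of Corollary 1 there uses the whole support, as does
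\cite{Del}. The whole support is needed: the product for $1+X_1+X_1X_2$
diverges at $\s=(2,-2)$.}
\[
V^\#(h;\delta)=\{\s\in\C^n:\la\alpha,\sigma\ra>k+\delta
\ \text{ for }0\le k\le d,\ \alpha\in S^*(h_k)\}.
\]

\begin{corollary}
If $h$ is a polynomial, then $Z(h;\s)$ is absolutely convergent in
$V^\#(h;1)$ and has a meromorphic continuation to $V^\#(h;0)$.
\end{corollary}

\noindent\textbf{Proof:} Repeat the preceding proof with one variable $Y_j$
for every nonconstant term of $h$. Then $h(p^{-\s},p)=f(y)$ exactly, and
$|y_j|\le p^{-\delta}$ on $V^\#(h;\delta)$ by definition. \hfill$\square$

\subsection{The natural boundary}

From now on $h=1+h_0$ depends only on $X_1,\dots,X_n$. Thus
$Z(h;\s)=\prod_ph(p^{-\s})$ and $V(h;0)=\{\s:\min_i\sigma_i>0\}$. Let
$\gamma(\m)$, $h^{[M]}$ and $E_M$ be given by Lemma \ref{lem} with $f=h$. As
$M$ grows, \eqref{fact} continues $Z(h;\s)$ to all of $V(h;0)$. The function
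$h$ is called \emph{cyclotomic} if it is a finite product of integral powers
of binomials $1-X^\m$, $\m\in\N_0^n\setminus\{\zero\}$.

\begin{theorem}\label{main}
Let $h=1+\sum_{\alpha\ne\zero}a_\alpha X^\alpha$ be holomorphic in $P(1)$,
with all $a_\alpha\in\Z$. The following are equivalent:
\begin{enumerate}
\item[(a)] $h$ is cyclotomic;
\item[(b)] $Z(h;\s)$ extends meromorphically to $\C^n$;
\item[(c)] $Z(h;\s)$ extends meromorphically to $V(h;\delta)$ for some
$\delta<0$;
\item[(d)] there are holomorphic functions $u$ and $v\not\equiv0$ on a ball
$B$ centred at $\zero$ such that $Z(h;\s)=u(\s)/v(\s)$ on $B\cap V(h;0)$.
\end{enumerate}
\end{theorem}

A series with $|a_\alpha|\le C(1+|\alpha|)^D$ is holomorphic in $P(1)$. So
the equivalence of (a), (b) and (c) contains \cite[Theorem 2]{BEL}.

\medskip
\noindent\textbf{Proof:} If $h$ is cyclotomic, then $Z(h;\s)$ is a finite
product of integral powers of functions $\zeta(\la\m,\s\ra)$. Hence (a)
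implies (b), which implies (c). For $\delta<0$ the domain $V(h;\delta)$
contains both $V(h;0)$ and $\zero$, so (c) implies (d). We assume (d) and
prove (a).

\medskip
\noindent\textbf{Step 1: choice of a ray.}
When all $\sigma_i$ are large, no Euler factor vanishes, so $Z(h;\s)\ne0$. As
$V(h;0)$ is connected, it follows that $uv\not\equiv0$. Choose
$\beta\in(1,\infty)^n$ outside all rational hyperplanes, and outside the zero
set of the first nonzero homogeneous term of the Taylor series of $uv$. Only
a set of measure zero is excluded. Then $t\mapsto(uv)(t\beta)$ is holomorphic
near $0$ and not identically zero. So there is an integer $L\ge1$ such that
\begin{equation}\label{ray}
t\beta\in B\quad\text{and}\quad u(t\beta)\,v(t\beta)\ne0
\qquad\text{for }0<t<1/L.
\end{equation}
The numbers $t_\m=1/\la\m,\beta\ra$ are pairwise distinct, and
$0<t_\m<1/|\m|$.

\medskip
\noindent\textbf{Step 2: the exponents are orders of vanishing.}
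Let $|\m|>L$, and take an integer $M\ge1/t_\m$. Then $M>|\m|$, and $E_M$ is
holomorphic at $t_\m\beta$ because $t_\m\beta_i>1/M$ for all $i$. In a
punctured neighbourhood of $t_\m$, equation \eqref{fact} reads
\[
\frac{u(t\beta)}{v(t\beta)}
=E_M(t\beta)\prod_{1\le|\m'|\le M}\zeta(t/t_{\m'})^{\gamma(\m')}.
\]
Compare orders at $t=t_\m$. The left side has order $0$ by \eqref{ray}. The
factors with $\m'\ne\m$ also have order $0$, since $t_\m/t_{\m'}$ is a
positive real number other than $1$. The factor with $\m'=\m$ has order
$-\gamma(\m)$. Therefore
\begin{equation}\label{key}
\gamma(\m)=\ord_{t=t_\m}E_M(t\beta)\qquad(|\m|>L,\ M\ge1/t_\m).
\end{equation}

\medskip
\noindent\textbf{Step 3: positivity.}
Since $E_M$ is holomorphic, \eqref{key} shows that $\gamma(\m)\ge0$ whenever
$|\m|>L$. By Lemma \ref{lem}(i), $h^{[M']}\to1$ coefficientwise as
$M'\to\infty$. Hence, as formal power series,
\begin{equation}\label{pos}
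h^{[M]}(X)=\prod_{|\m|>M}\big(1+X^\m+X^{2\m}+\cdots\big)^{\gamma(\m)}.
\end{equation}
For $M\ge L$, the Taylor coefficients of $h^{[M]}$ are therefore nonnegative.
Its Taylor series converges in $P(1)$, so $h^{[M]}\ge1$ on $(0,1)^n$. In
\eqref{key} we thus have
\[
E_M(t_\m\beta)=\prod_ph^{[M]}(p^{-t_\m\beta})\ge1,
\]
and so $\gamma(\m)=0$ whenever $|\m|>L$. Now \eqref{pos} gives $h^{[L]}=1$,
that is,
\[
h(X)=\prod_{1\le|\m|\le L}(1-X^\m)^{-\gamma(\m)}.
\]
This proves (a). \hfill$\square$

\begin{corollary}
Let $h\in\Z[X_1,\dots,X_n]$ with $h(\zero)=1$. If $h$ is cyclotomic, then
$Z(h;\s)$ is meromorphic on $\C^n$. Otherwise it has no meromorphic
continuation to any $V^\#(h;\delta)$ with $\delta<0$.
\end{corollary}

\noindent\textbf{Proof:} For $\delta<0$ the domain $V^\#(h;\delta)$ contains
$V(h;0)$ and $\zero$. A continuation to it therefore gives condition (d) of
Theorem \ref{main}. \hfill$\square$

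\medskip
\noindent\textbf{Remark:} The cancellation excluded in Step 3 can occur for
an individual $\m$. For $h=(1-2X)(1+3X)$ one has $\gamma(1)=1$, yet $Z(h;s)$
is holomorphic and nonzero at $s=1$, because the Euler factor at $2$ has a
simple zero there. What the proof shows is that, if $h$ is not cyclotomic,
infinitely many of the real zeros or poles contributed by the zeta factors
must survive.

\end{document}
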